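\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\def\db#1{\mathbf{D}^b({#1})}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\Y{{\mathcal Y}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\ZZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\kk{{\mathsf k}}
\def\mm{{\mathfrak m}}
\def\Aut{\operatorname{Aut}}
\def\Br{\operatorname{Br}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\Var{\operatorname{Var}}

\title[]{Derived categories of genus one curves and the Grothendieck ring of stacks.}
\author{Claude}
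\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A smooth projective curve $C$ of genus one over a field $\kk$ cannot in general be recovered from its derived category $\db{C}.$ By a theorem of Antieau, Krashen and Ward \cite{AKW} (see also \cite[Th.~1.3]{LSS}), a genus one curve $C'$ admits a $\kk$-linear equivalence $\db{C}\simeq\db{C'}$ if and only if $C'\cong\Pic^u_C$ for an integer $u$ prime to the index of $C.$ Do such curves have the same class in the Grothendieck ring of varieties? As a rule they do not: in characteristic zero this would make them stably birational \cite{LL}, hence isomorphic. On the other hand, Shinder and Zhang \cite{SZ} found that for curves of index five the classes become equal after multiplication by an affine space. We show that for every index they become equal after multiplication by a general linear group, and we deduce the same for all derived equivalent complex surfaces other than K3 and abelian surfaces.

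Let us recall the rings in question. The ring $K_0(\Var_\kk)$ is generated by the classes of schemes of finite type over $\kk,$ with the relations $[X]=[Z]+[X\setminus Z]$ for $Z\subset X$ closed and the product $[X][Y]=[X\times Y].$ We also impose the relation $[X]=[Y]$ for every universal homeomorphism $X\to Y.$ In characteristic zero it follows from the others. Put $\LL=[\AA^1]$ and
$$
R_\kk=K_0(\Var_\kk)\bigl[\LL^{-1},\ (\LL^j-1)^{-1}:\ j\ge 1\bigr],\qquad q=\LL^{-1}.
$$
Two varieties $X$ and $Y$ have the same class in $R_\kk$ exactly when $[X\times\GL_N]=[Y\times\GL_N]$ in $K_0(\Var_\kk)$ for large $N.$ By a stack we mean an algebraic stack of finite type with affine stabilizers. Every stack is stratified by quotients $[X/\GL_N]$ (\cite[3.5.9]{Kr}). The sum of the fractions $[X]/[\GL_N]$ is a well defined class in $R_\kk,$ which is additive and multiplicative (\cite[Th.~1.2]{Ek}). For this reason $R_\kk$ is called the Grothendieck ring of stacks.

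Varieties whose classes agree after inverting $\LL$ alone are called L-equivalent. The problem of whether derived equivalence implies L-equivalence was raised in \cite{KS,IMOU}. The answer is positive for some families of K3 surfaces of small degree \cite{KS,HL,IMOU}. It is negative for abelian varieties \cite{Ef,IMOU} and for some hyperk\"ahler varieties \cite{Me}. For genus one curves and elliptic surfaces the problem was taken up in \cite{SZ} and solved in index five, the first index in which nontrivial partners occur. In arbitrary index Lin, Sechin and Shinder \cite[Th.~1.3]{LSS} proved that the integral Chow motives of $C$ and $C'$ become isomorphic after adding Tate motives. This leaves open whether the classes themselves agree in any of the usual localizations or completions of $K_0(\Var_\kk).$

\begin{question}\label{Q1}
Do derived equivalent curves of genus one have the same class in the ring $R_\kk$? Does an elliptic surface have the same class as the Fourier--Mukai partners obtained from its elliptic fibration?
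\end{question}

Theorems \ref{T1} and \ref{T3} answer both parts affirmatively. Our proof divides by the elements $\LL^j-1,$ so it does not give L-equivalence. We compute the class of the stack of semistable $\operatorname{SL}_r$-bundles on $C$ in two ways. The Fourier--Mukai transform shows that this class does not change when $C$ is replaced by $\Pic^u_C.$ Counting sections expresses it as a polynomial in the classes of the Picard stacks of $C,$ and only the linear part of this polynomial can change. The resulting linear equations, one for each $r,$ have only the zero solution.

\medskip

We will repeatedly compare two stacks fibre by fibre. This is a standard device (cf. \cite[\S2.6]{FSS}), and we recall the argument. Let $\Y\to\B$ and $\Y'\to\B$ be morphisms of stacks, let $c\in R_\kk,$ and suppose that $[\Y_b]=c[\Y'_b]$ at all points $b$ with values in perfect fields. Stratifying $\B$ and passing to $\GL_N$-torsors, we may assume that $\B$ is an integral variety $B.$ Cut $\Y$ and $\Y'$ into quotient stacks and clear the denominators. The equality over the perfect closure of $\kk(B)$ then follows from finitely many defining relations. These relations spread out over a variety $B'$ which maps by a universal homeomorphism onto a dense open subset $U\subset B.$ Hence $[\Y_U]=c[\Y'_U],$ and noetherian induction gives the following statement.

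\begin{proposition}\label{P1}
If $[\Y_b]=c[\Y'_b]$ in $R_K$ for every perfect field $K\supset\kk$ and every $b\in\B(K),$ then $[\Y]=c[\Y']$ in $R_\kk.$
\end{proposition}

In particular, $[\Y]=c[\B]$ when all fibres of $\Y\to\B$ have class $c.$ If an affine group $G$ has no nontrivial torsors over perfect fields, then the morphism $\Spec\kk\to BG$ gives $[BG][G]=1.$ Finally, an equality in $R_\kk$ can be checked over the perfect closure of $\kk.$ So in the proofs we assume that all ground fields are perfect.

\medskip

Fix coprime integers $n>0$ and $u.$ Our first aim is to compare sheaves twisted by a Brauer class $\beta$ and by $u\beta,$ where $n\beta=0.$ Let $Z$ be a finite \'etale scheme over a perfect field $K,$ let $\mu:Z\to\ZZ_{>0}$ be a function, and let $\beta\in\Br(Z)[n].$ Denote by $\V(Z,\mu,\beta)$ the $K$-stack of $\beta$-twisted vector bundles of rank $\mu$ on $Z.$ We are going to prove that
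\begin{equation}\label{eqV}
[\V(Z,\mu,\beta)]=[\V(Z,\mu,u\beta)].
\end{equation}

We first relate these stacks to torsion sheaves. Let $Y$ be a smooth quasi-projective curve over $K,$ possibly disconnected, and let $\beta\in\Br(Y)[n].$ Denote by $\T_r(Y,\beta)$ the stack of $\beta$-twisted torsion sheaves of length $r$ on $Y.$ Over an algebraically closed field the twist can be trivialized on the support of such a sheaf $F,$ and then
$$
F\cong\bigoplus_{y\in Y}\ \bigoplus_{i\ge1}(\cO_Y/\mm_y^i)^{\oplus\mu_i(y)}.
$$
The divisors $D_i=\sum_y\mu_i(y)\,y$ do not depend on the trivialization. We call the sequence $\theta=(D_i)$ the type of $F.$ It is a point of the variety
$$
\Theta_r=\coprod_{r_1+2r_2+\cdots=r}\ \prod_i\Sym^{r_i}Y,
$$
which does not depend on $\beta.$ For a constructible subset $\Sigma\subset\Theta_r$ let $\T_\Sigma(Y,\beta)$ be the locus of sheaves whose type lies in $\Sigma.$

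A sheaf $F$ has type $\theta$ if and only if $\dim F/\mm_y^jF=\sum_i\min(i,j)\mu_i(y)$ for all $y$ and all $j\le r.$ Therefore the pairs $(F,\theta)$ with $F$ of type $\theta\in\Sigma$ form a constructible subset $\Gamma$ of $\T_r(Y,\beta)\times\Theta_r.$ The type of a sheaf defined over a perfect field is Galois invariant, hence is a rational point of $\Theta_r.$ By Proposition \ref{P1} we get $[\Gamma]=[\T_\Sigma(Y,\beta)].$

Now take a point $\theta$ of $\Sigma$ over a perfect field. The reduced fibre $\G_\theta$ of $\Gamma$ over $\theta$ is a gerbe, geometrically isomorphic to $B\Aut(F).$ Let $Z_i$ be the reduced support of $D_i$ and let $I_i$ be its ideal. Put $Z_\theta=\coprod Z_i,$ and let $\mu_\theta$ be the function equal to $\mu_i$ on $Z_i.$ Write $F[I]$ for the subsheaf annihilated by an ideal $I.$ The twisted bundles
$$
W_i=F[I_i^{\,i}]\big/\bigl(F[I_i^{\,i-1}]+I_i\cdot F[I_i^{\,i+1}]\bigr)
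$$
on the schemes $Z_i$ define a morphism $\G_\theta\to\V(Z_\theta,\mu_\theta,\beta).$ Every field valued point $(W_i)$ of the target lifts: extend $W_i$ to a twisted bundle on the subscheme defined by $I_i^{\,i},$ and let $F$ be the direct sum of these extensions. The fibre over $(W_i)$ is then the classifying stack of the split unipotent group $1+\operatorname{rad}\End(F).$ The dimension $e(\theta)$ of this group depends only on $\theta.$ Hence
$$
[\G_\theta]=q^{e(\theta)}[\V(Z_\theta,\mu_\theta,\beta)].
$$
Applying Proposition \ref{P1} over $\Sigma,$ we see that
\begin{equation}\label{eqT}
[\T_\Sigma(Y,\beta)]=[\T_\Sigma(Y,u\beta)],
\end{equation}
provided that (\ref{eqV}) holds for the pairs $(Z_\theta,\mu_\theta)$ at all points $\theta$ of $\Sigma$ over perfect fields.

We now prove (\ref{eqV}), for all perfect fields at once, by induction on
$$
\rho(Z,\mu)=\sum_{z\in Z(\overline K)}\mu(z)(\mu(z)-1).
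$$
Denote the two stacks in (\ref{eqV}) by $\V$ and $\V'.$ If $\rho=0,$ then $\mu=1$ and both stacks are gerbes banded by the torus $G=\operatorname{Res}_{Z/K}\Gm.$ Here we use the product argument familiar from Severi--Brauer varieties (cf. \cite[\S1.1]{LSS}). The classes $\beta$ and $u\beta$ generate the same subgroup. So over a field where one of the gerbes has a point, both are isomorphic to $BG.$ The two projections of $\V\times\V'$ give
$$
[BG][\V]=[\V\times\V']=[BG][\V'].
$$
The class $[BG]$ is invertible by Hilbert's Theorem 90, and hence $[\V]=[\V'].$

Let $\rho>0.$ The stack of pairs $(W,\varphi)$ with $W\in\V$ and $\varphi\in\End(W)$ is a vector bundle of rank $a=\sum_{z}\mu(z)^2$ over $\V.$ The pairs in which $\varphi$ is a scalar at every geometric point of $Z$ form a subbundle of rank $\deg Z<a.$ A pair $(W,\varphi)$ is the same thing as a twisted torsion sheaf on $Y=Z\times\AA^1$ whose direct image on $Z$ has rank $\mu,$ and the type of this sheaf is the Jordan form of $\varphi.$ So the complement of the subbundle is $\T_\Sigma(Y,\beta)$ for a set $\Sigma$ independent of $\beta.$ For $\theta\in\Sigma$ we have $\mu(z)=\sum_{y\mapsto z}\sum_i i\mu_i(y),$ and for at least one $z$ this sum is not a single term with $i=1.$ It follows that $\rho(Z_\theta,\mu_\theta)<\rho(Z,\mu).$ By induction (\ref{eqT}) applies and gives
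$$
(\LL^a-\LL^{\deg Z})[\V]=(\LL^a-\LL^{\deg Z})[\V'].
$$
The first factor is invertible. This proves (\ref{eqV}), and with it the following proposition.

\begin{proposition}\label{P2}
The equalities (\ref{eqV}) and (\ref{eqT}) hold for every Brauer class $\beta$ killed by $n,$ every $u$ prime to $n,$ and every constructible set of types $\Sigma.$
\end{proposition}

Now let $C$ be a smooth projective geometrically connected curve of genus one with an effective divisor $H$ of degree $n.$ Denote by $\cP_m$ the stack of line bundles of degree $m$ on $C,$ and put $p_m=[\cP_m].$ Twisting by $H$ and dualizing give $p_{m+n}=p_m=p_{-m}.$ An effective divisor is a line bundle together with a nonzero section, so
\begin{equation}\label{eqSym}
[\Sym^mC]=(\LL^m-1)\,p_m\qquad\text{for } m\ge1.
\end{equation}
The isomorphism $(L,M)\mapsto(L,L\otimes M)$ shows that $p_ap_b=p_ap_{a+b}.$ The Euclidean algorithm, applied first to $(a,b)$ and then, using $p_0=p_n,$ to $(\gcd(a,b),n),$ gives
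\begin{equation}\label{eqProd}
p_ap_b=p_{\gcd(a,b,n)}\,p_0.
\end{equation}

Put $C'=\Pic^u_C,$ and mark the objects attached to $C'$ by a prime. Changing $u$ modulo $n,$ we may assume that it is positive and invertible in $\kk.$ Let $E=\Pic^0_C.$ The morphism $\pi:C\to C',$ $x\mapsto\cO(ux),$ is the quotient by $E[u],$ and $\pi_*H$ is a divisor of degree $n$ on $C'.$ A divisor on $C'$ is an integral combination of points of $\Pic^u_C.$ Taking its sum in the group $\Pic_C,$ we get Galois equivariant isomorphisms
$$
\nu:\Pic^m_{C'}\stackrel{\sim}{\longrightarrow}\Pic^{um}_C,
$$
which are compatible with addition. The elements of $E[u](\overline\kk)\cong(\ZZ/u)^2$ add up to zero, so the divisor $\pi^{-1}(\pi(x))$ is linearly equivalent to $u^2x.$ In other words, $\pi^*=[u]\circ\nu,$ where $[u]$ is multiplication by $u$ on $\Pic_C.$

The Picard stack is a $\Gm$-gerbe over $\Pic_C.$ Let $\alpha$ be its Brauer class. The line bundle $L\mapsto\det H^0(L|_H)$ on this gerbe has weight $n,$ so $n\alpha=0.$ The functor $L\mapsto L^{\otimes u}$ covers $[u]$ and raises scalars to the power $u,$ whence $[u]^*\alpha=u\alpha.$ The functor $\pi^*$ covers $[u]\circ\nu$ and preserves scalars. Therefore
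\begin{equation}\label{eqAlpha}
\alpha'=u\cdot\nu^*\alpha.
\end{equation}
By Proposition \ref{P1} and by (\ref{eqV}) for $Z=\Spec K,$ $\mu=1,$ this implies $p'_m=p_{um}.$

The tautological line bundle on $C\times\cP_0$ defines a Fourier--Mukai functor from $\alpha$-twisted torsion sheaves on $E$ to vector bundles on $C.$ Over an algebraically closed field this functor is an equivalence between torsion sheaves and semistable bundles of degree zero (\cite{At,Mu}, see \cite[Ch.~14]{Po}). It takes length to rank, and the determinant of the image of $F$ is the sum in $E$ of the support cycle of $F.$ Let $\cS_r$ be the stack of semistable bundles $V$ of rank $r$ with an isomorphism $\det V\cong\cO_C.$ Let $\Sigma$ be the set of types $(D_i)$ on $E$ such that the cycle $\sum iD_i$ adds up to zero. The trivializations of the determinant form a $\Gm$-torsor, so
$$
[\cS_r]=(\LL-1)[\T_\Sigma(E,\alpha)].
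$$
By (\ref{eqAlpha}) the same formula holds for $\cS'_r$ with $u\alpha$ in place of $\alpha.$ Together with Proposition \ref{P2}, this yields

\begin{proposition}\label{P3}
For the curves $C$ and $C'=\Pic^u_C$ one has $p'_m=p_{um}$ for all $m,$ and $[\cS'_r]=[\cS_r]$ for all $r\ge1.$
\end{proposition}

We turn to the second computation. It is a finite form of the method of Harder and Narasimhan \cite{HN}, whose motivic version is due to Behrend and Dhillon \cite{BD}. We count pairs consisting of a bundle and a section, as in \cite{Th}. To avoid infinite sums we restrict to positive bundles, as in \cite{Sch,FSS}.

Call a bundle positive if all its Harder--Narasimhan slopes are positive. Let $K\supset\kk$ be a perfect field, and let $\xi$ be a line bundle of degree $d\ge1$ on $C_K.$ Denote by $\B(r,\xi)$ the stack of positive bundles $V$ of rank $r$ with an isomorphism $\det V\cong\xi,$ and by $\cS(r,\xi)$ its semistable locus. These stacks are of finite type, since only finitely many Harder--Narasimhan types occur. Put
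$$
\Lambda=\ZZ\bigl[q^{\pm1},(1-q^j)^{-1}:\ j\ge1\bigr],
$$
and define polynomials $b_{r,d}\in\Lambda[x_1,x_2,\dots]$ by $b_{1,d}=1$ and
\begin{equation}\label{eqB}
b_{r,d}=b_{r-1,d}+\frac1{1-q^d}\sum_{m=1}^{d-1}\bigl(q^{(r-1)m}-q^{rm}\bigr)\,x_m\,b_{r-1,d-m}.
\end{equation}
Write $f(p)$ for the value of a polynomial $f$ at $x_m=p_m.$ We claim that $[\B(r,\xi)]=b_{r,d}(p)$ in $R_K$ for all $K$ and $\xi.$

For $r=1$ the stack is a point. Let $r\ge2.$ A positive bundle has $H^1(V)=0,$ so the stack of pairs $(V,s),$ where $V\in\B(r,\xi)$ and $s$ is a nonzero section, has class $(\LL^d-1)[\B(r,\xi)].$ Let $D$ be the divisor of zeros of $s,$ and let $m=\deg D.$ We get an exact sequence
$$
0\longrightarrow\cO(D)\longrightarrow V\longrightarrow Q\longrightarrow0
$$
with $Q\in\B(r-1,\xi(-D)),$ and in particular $0\le m\le d-1.$ Conversely, $D$ and such an extension determine the pair $(V,s).$ For fixed $D$ and $Q$ the extensions form the stack
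$$
[\Ext^1(Q,\cO(D))/\Hom(Q,\cO(D))],
$$
whose class is $\LL^{d-rm}$ by the Riemann--Roch theorem. If $m>0,$ every extension is positive.

If $m=0,$ then $\Hom(Q,\cO)=0,$ and $V$ is positive exactly when the extension does not split. Indeed, if $V$ is not positive, then over $\overline K$ it maps onto a stable bundle $W$ of degree at most zero. This map does not factor through $Q.$ So the composition $\cO\to W$ is nonzero, hence is an isomorphism, and the extension splits. Thus for $m=0$ the positive extensions have class $\LL^d-1.$ Using Proposition \ref{P1}, the induction hypothesis and (\ref{eqSym}), we get
$$
(\LL^d-1)[\B(r,\xi)]=(\LL^d-1)\,b_{r-1,d}(p)+\sum_{m=1}^{d-1}\LL^{d-rm}(\LL^m-1)\,p_m\,b_{r-1,d-m}(p).
$$
Division by $\LL^d-1$ proves the claim.

Next, define polynomials $s_{r,d},$ by induction on $r,$ from the equations
\begin{equation}\label{eqHN}
b_{r,d}=\sum q^{\sum_{i<j}(r_jd_i-r_id_j)}\ x_{d_2}\cdots x_{d_l}\ s_{r_1,d_1}\cdots s_{r_l,d_l}.
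\end{equation}
The sum is over all $l\ge1$ and all decompositions $(r,d)=\sum_{i=1}^l(r_i,d_i)$ with $r_i\ge1$ and $d_1/r_1>\dots>d_l/r_l>0.$ Such a decomposition indexes a Harder--Narasimhan stratum of $\B(r,\xi).$ The stratum maps to the stack of tuples $(V_1,\dots,V_l)$ of semistable bundles with an isomorphism $\bigotimes\det V_i\cong\xi.$ The fibres are stacks of iterated extensions. Their class is $q^{\sum_{i<j}\chi(V_j,V_i)},$ and $\chi(V_j,V_i)=r_jd_i-r_id_j.$ The stack of tuples maps by the determinants to $\cP_{d_2}\times\dots\times\cP_{d_l}.$ The fibre over $(\xi_2,\dots,\xi_l)$ is $\prod_{i=1}^l\cS(r_i,\xi_i),$ where $\xi_1=\xi\otimes(\xi_2\otimes\dots\otimes\xi_l)^{-1}.$ By induction on $r$ and Proposition \ref{P1}, each stratum with $l\ge2$ has the class given by the corresponding term of (\ref{eqHN}). The remaining term must then give the class of $\cS(r,\xi).$ Setting all $x_m=0$ in (\ref{eqB}) and (\ref{eqHN}), we also find the constant terms. We arrive at

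\begin{proposition}\label{P4}
The polynomials $b_{r,d}$ and $s_{r,d}$ do not depend on the curve and have constant term $1.$ For every line bundle $\xi$ of degree $d\ge1$ on $C_K$ one has $[\cS(r,\xi)]=s_{r,d}(p).$
\end{proposition}

Let us compare the two computations. Twisting by $H$ identifies $\cS_r$ with $\cS(r,\cO(rH)),$ and similarly for $C'.$ So Propositions \ref{P3} and \ref{P4} give
\begin{equation}\label{eqS}
s_{r,rn}(p')=s_{r,rn}(p)\qquad\text{for all } r\ge1.
\end{equation}
Put $\delta_m=p'_m-p_m=p_{um}-p_m.$ Then $\delta_{m+n}=\delta_m=\delta_{-m}$ and $\delta_0=0.$ By (\ref{eqProd}) we have $p_{ua}p_b=p_ap_b$ for all $a$ and $b.$ Hence every monomial of degree at least two takes the same value at $p$ and at $p'.$ Consequently, for any polynomial $f$ the difference $f(p')-f(p)$ is the value of the linear part of $f$ at $x_m=\delta_m.$

Put $d=rn,$ $y=q^d$ and
$$
\Phi_i=\frac1{1-q^{in}}\sum_{m=1}^{n-1}\delta_mq^{im}\qquad\text{for } i\ge1.
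$$
By periodicity, $\sum_{m=1}^{jn-1}\delta_mq^{im}=(1-q^{ijn})\Phi_i$ for all $j\ge1.$ The linear terms in (\ref{eqB}) telescope, and we get
$$
b_{r,d}(p')-b_{r,d}(p)=\frac1{1-y}\sum_{m=1}^{d-1}(q^m-q^{rm})\delta_m=\Phi_1-(1+y+\dots+y^{r-1})\Phi_r.
$$
On the right side of (\ref{eqHN}) the term with $l=1$ does not change, by (\ref{eqS}), and the terms with $l\ge3$ have no linear part. The terms with $l=2$ are indexed by
$$
(r_2,d_2)=(j,\,jn-m),\qquad 1\le j\le r-1,\quad 1\le m\le jn-1.
$$
For such a term $r_2d_1-r_1d_2=rm$ and $\delta_{d_2}=\delta_m.$ So the right side changes by
$$
\sum_{j=1}^{r-1}\ \sum_{m=1}^{jn-1}\delta_mq^{rm}=\sum_{j=1}^{r-1}(1-y^j)\Phi_r.
$$
Equating the two expressions, we find $\Phi_1=r\Phi_r,$ that is,
\begin{equation}\label{eqMain}
\sum_{m=1}^{n-1}\delta_m\cdot rq^{rm}=(1-q^{rn})\Phi_1\qquad\text{for all } r\ge1.
\end{equation}

Regard both sides as sequences indexed by $r,$ and let $\tau$ be the shift $r\mapsto r+1.$ Fix $m$ with $1\le m\le n-1,$ and apply the operator
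$$
(\tau-1)(\tau-q^n)(\tau-q^m)\prod_{\substack{1\le i\le n-1\\ i\ne m}}(\tau-q^i)^2.
$$
It kills the right side of (\ref{eqMain}) and the sequences $rq^{ri}$ with $i\ne m.$ The factor $\tau-q^m$ takes $rq^{rm}$ to $q^m\cdot q^{rm}.$ Each of the other factors multiplies the latter sequence by an element $q^m-q^i$ with $i\ne m,$ which is invertible in $\Lambda.$ Therefore $\delta_m=0.$ So $p'_m=p_m$ for all $m.$ In view of (\ref{eqSym}) and the theorem of \cite{AKW} quoted at the beginning, we have proved

\begin{theorem}\label{T1}
Let $C$ be a smooth projective geometrically connected curve of genus one over an arbitrary field $\kk.$ Let $C'=\Pic^u_C,$ where $u$ is prime to the index of $C.$ Then
$$
[\Sym^mC]=[\Sym^mC']\quad\text{in } R_\kk\quad\text{for all } m\ge1.
$$
In particular, if two curves of genus one admit a $\kk$-linear equivalence $\db{C}\simeq\db{C'},$ then $[C\times\GL_N]=[C'\times\GL_N]$ in $K_0(\Var_\kk)$ for all large $N.$
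\end{theorem}

Since the field is arbitrary, the theorem can be applied to the fibres of a family. Let $A$ be an abelian variety which is isogenous over $\kk$ to a product of elliptic curves. Let $T$ be an $A$-torsor of order $e$ in $H^1(\kk,A),$ and let $u$ be prime to $e.$ Choose elliptic curves $E_1,\dots,E_g\subset A$ such that $\prod E_i\to A$ is an isogeny. Choose also an integer $M>0$ and homomorphisms $\phi_i:A\to E_i$ which vanish on $E_j$ for $j\ne i$ and restrict to multiplication by $M$ on $E_i.$ After multiplying $M$ and all the $\phi_i$ by $e,$ we may assume that the torsors $\phi_{i*}T$ are trivial. Then there are $\phi_i$-equivariant morphisms $f_i:T\to E_i.$ Changing $u$ modulo $e,$ we make it positive, prime to $M$ and invertible in $\kk.$ In this case $A[u]=\bigoplus E_i[u].$ Put
$$
T_i=T/(E_1[u]\oplus\dots\oplus E_i[u]).
$$
Thus $T_0=T,$ and $T_g$ is the torsor $uT.$ The curve $E_i$ acts freely on $T_{i-1},$ and $f_i$ descends to $T_{i-1}.$ A fibre $C$ of $T_{i-1}\to T_{i-1}/E_i$ is a genus one curve with a map of degree $M^2$ to $E_i,$ so its index is prime to $u.$ The corresponding fibre of $T_i$ is $C/E_i[u]\cong\Pic^u_C.$ Proposition \ref{P1} and Theorem \ref{T1} give $[T_{i-1}]=[T_i],$ and we get

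\begin{theorem}\label{T2}
Let $A$ be an abelian variety isogenous over $\kk$ to a product of elliptic curves. Then any two $A$-torsors which generate the same subgroup of $H^1(\kk,A)$ have the same class in $R_\kk.$
\end{theorem}

Now let $X\to B$ be a relatively minimal smooth projective elliptic surface over $\CC,$ and let $u$ be prime to the index $n$ of its generic fibre $X_\eta.$ Denote by $J_X(u)\to B$ the relatively minimal model of $\Pic^u_{X_\eta}.$ It is derived equivalent to $X$ by \cite{Br}. The generic fibres of $X$ and $J_X(u)$ have the same class by Theorem \ref{T1}.

For the closed fibres we use Kodaira's local description of elliptic fibrations (\cite[V.7--V.13]{BHPV}). The two surfaces have the same Jacobian fibration, so their fibres over a point $b$ have the same Kodaira type up to multiplicity. When the reduced fibre is singular, this type determines its class. Otherwise the Jacobian fibration has a smooth fibre $E_b.$ Near $b$ the surface $X$ is then the logarithmic transform given by a point $t\in E_b$ of order dividing $n,$ and its reduced fibre is $E_b/\langle t\rangle.$ The surface $J_X(u)$ corresponds to the point $ut,$ which generates the same subgroup. So all fibres have equal classes, and $[X]=[J_X(u)]$ by Proposition \ref{P1}.

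Finally, by \cite{BM} and \cite[Th.~1.6]{Ka}, if a smooth projective complex surface $X$ is neither K3 nor abelian and has a Fourier--Mukai partner $Y\not\cong X,$ then $X$ has a relatively minimal elliptic fibration and $Y\cong J_X(u)$ for some $u$ prime to $n.$ This gives

\begin{theorem}\label{T3}
For every relatively minimal projective elliptic surface $X$ over $\CC$ and every $u$ prime to the index of its generic fibre, one has $[X]=[J_X(u)]$ in $R_\CC.$ If $X$ and $Y$ are smooth projective complex surfaces with $\db{X}\simeq\db{Y},$ and $X$ is neither a K3 surface nor an abelian surface, then $[X]=[Y]$ in $R_\CC.$
\end{theorem}

The first assertion applies to elliptic K3 surfaces of any index and any Picard number. The ring $R_\kk$ maps to the dimensional completion of $K_0(\Var_\kk)[\LL^{-1}],$ so all three theorems hold in that completion as well.

Abelian surfaces have to be excluded from the second assertion. The derived equivalent abelian varieties in \cite{Ef} are distinguished by the classes of their integral Hodge structures in the split Grothendieck ring. That ring is graded by weight, so the image of $[\GL_N]$ is not a zero divisor in it, and these examples remain distinct in $R_\CC.$

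For torsors under a simple abelian variety of dimension at least two we have no substitute for Proposition \ref{P4}, and the following extension of Theorem \ref{T2} is left open.

\begin{question}
Let $A$ be an arbitrary abelian variety over $\kk.$ Do two $A$-torsors which generate the same subgroup of $H^1(\kk,A)$ have the same class in $R_\kk$?
\end{question}

\end{document}
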